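\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title{The formal principle for curves in $p$-adic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the germ of a smooth rigid analytic surface over $\C_p$ along a smooth proper curve is determined by its formal completion. In contrast with the complex case, no condition on the normal bundle is needed.
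\end{abstract}
\maketitle

\section{Introduction}
In \cite{Grauert}, Grauert showed that a neighborhood of a compact complex submanifold with negative normal bundle is determined by the formal completion along it. One says that the embedding satisfies the \emph{formal principle}, and the general problem is to decide which embeddings do so. For a smooth curve $C$ in a complex surface, the principle holds if $C^2<0$ by Grauert's theorem, and if $C^2>0$ by Commichau and Grauert \cite{CG}; see also Hirschowitz \cite{Hirschowitz}.

For $C^2=0$ it fails, for two different reasons. Arnold \cite{Arnold} found counterexamples caused by small divisors, in which the normal bundle is very well approximated by torsion bundles. The convergence theorems of Arnold, Ueda \cite{Ueda} and Gong--Stolovitch \cite{GS} therefore have Diophantine hypotheses. For torsion normal bundles there is instead a Stokes phenomenon: Loray, Touzet and Voronin \cite{LTV} found infinite dimensional families of inequivalent neighborhoods of an elliptic curve with the same formal completion.

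In this paper we solve the problem for smooth curves in rigid analytic surfaces over $\C_p$. By a \emph{pair} $(U,C)$ we mean a smooth separated rigid surface $U$ over $\C_p$ together with a smooth, proper and connected curve $C\subset U$. We write $I$ for the ideal of $C$ and $\hat U$ for the formal completion along $C$.

\begin{theo}\label{main}
Let $(U,C)$ and $(U',C')$ be pairs, and let $\hat f:\hat U\to\hat U'$ be an isomorphism over $\C_p$. For every $M\geq 1$ there is an isomorphism from an open neighborhood of $C$ onto an open neighborhood of $C'$ which agrees with $\hat f$ modulo $I^M$.
\end{theo}

There is no assumption on the genus of $C$, on its reduction, or on its normal bundle. For example, the conclusion of Arnold's linearization theorem holds without its Diophantine hypothesis.

\begin{cor}\label{linear}
Let $(U,C)$ be a pair such that $C$ has genus one and its normal bundle $N$ has degree zero and infinite order. Then a neighborhood of $C$ in $U$ is isomorphic to a neighborhood of the zero section in $N$.
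\end{cor}

If $C^2\geq 0$ and $C$ is not a fiber of a fibration, then $\hat f$ does not have to be modified at all.

\begin{theo}\label{converges}
Let $(U,C)$ be a pair that satisfies one of the following conditions.\\
\noindent {\rm (i)} $C^2>0$.\\
\noindent {\rm (ii)} $C^2=0$, and no positive multiple of $C$ is the divisor of a function on a neighborhood of $C$.\\
Then every isomorphism $\hat f:\hat U\to\hat U'$ as above converges near $C$.
\end{theo}

The cases with $C^2\neq 0$ are the expected analogues of the complex theorems, and the main point is the case $C^2=0$. We know of no earlier treatment of this case in rigid geometry. The closest results concern germs of maps in one $p$-adic variable. Herman and Yoccoz \cite{HY} showed that such a germ is linearizable if its multiplier is neither zero nor a root of unity, and Jenkins and Spallone \cite{JS} showed that formally conjugate germs tangent to the identity are analytically conjugate. A general neighborhood is not the suspension of a germ of a map, as it need not admit either a retraction or a foliation.

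The proof has a nonlinear and a linear part. In Section \ref{criterion} we reduce the theorems to an estimate for the \v Cech differential on formal vector fields. We use the classical iteration that doubles the order of approximation at each step, as in \cite{Brjuno}. In Sections \ref{powers} and \ref{torsion} we prove this estimate for every pair. It turns out that all small divisors are bounded below by absolute values of integers. For a normal bundle of infinite order this comes from interpolating its powers over $\Z_p$. For a torsion normal bundle it comes from Ueda's obstruction class \cite{Ueda}, and in genus one we also use the first step of the formal normalization in \cite{Arnold} and \cite{LTT}. Section \ref{threefold} shows that Theorem \ref{main} is false for curves in threefolds.

\section{Neighborhoods and cocycles}
This section describes a pair by a cocycle of operators, and fixes the norms in which these operators are estimated.

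Let $K=\C_p$, with $|p|=p^{-1}$. We regard rigid spaces as adic spaces. We use Tate's acyclicity theorem, finiteness of coherent cohomology and GAGA, see \cite{FvdP}. All Banach spaces below are of countable type. Hence their closed subspaces have closed complements, and continuous linear forms separate their points \cite[\S 10]{Schneider}.

Fix a pair $(U,C)$ and write $L=I/I^2$ for the conormal bundle, so that $\deg L=-C^2$.

\subsection{Norms}
\begin{lem}\label{cover}
There are a finite affinoid covering $C=\bigcup C_i$, an integer $m\geq 1$ and generators $s_i$ of $L^m$ on $C_i$ with the following properties.\\
\noindent {\rm (i)} The bundle $L$ is trivial on $C_i$, the curve $C_i$ has an \'etale coordinate, and a neighborhood of $C_i$ in $U$ is isomorphic to the product of $C_i$ with a disc, with $C_i$ as zero section.\\
\noindent {\rm (ii)} If $\deg L\neq 0$, then $L^m=\phi^\ast\Ocal(\pm1)$ for a finite map $\phi:C\to\Pbb^1$. Each $C_i$ maps into $\{|z|\leq 1\}$ or $\{|z|\geq 1\}$, and $s_i$ is the pullback of the standard generator on that disc.\\
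\noindent {\rm (iii)} If $L$ is torsion, then $m$ is its order and the $s_i$ are the restrictions of a global generator $s$ of $L^m$.\\
\noindent {\rm (iv)} If $L$ has degree zero and infinite order, then $s_j=\exp(\lambda_{ij})s_i$ on $C_{ij}=C_i\cap C_j$, for an additive cocycle $\lambda$ with $|\lambda_{ij}|\leq |p|^2$.
\end{lem}
\begin{proof}
A smooth closed subspace of a smooth rigid space locally has a product neighborhood, by \cite[Theorem 1.18]{Kiehl}. This gives (i), which is stable under refinement. For (ii), a large power of $L$ or of $L^{-1}$ is generated by two sections. Part (iii) is clear.

For (iv), choose a space of cocycles that maps isomorphically onto $H^1(C,\Ocal_C)$. On a small ball in this space, $\lambda\mapsto\exp\lambda$ defines an analytic homomorphism to the Jacobian $J$ of $C$ with bijective derivative. Its image is thus an open subgroup of $J(K)$. It remains to use that the quotient of $J(\C_p)$ by any open subgroup is a torsion group \cite[Theorem 4.1]{Coleman}.
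\end{proof}

We may take the same covering for two pairs with the same $C$ and $L$. In all cases $|s_i/s_j|=1$ at every point of $C_{ij}$.

Let $\Fcal$ be a vector bundle on $C$ and let $V\subset C_i$ be affinoid. We choose Banach norms on $(\Fcal\otimes L^n)(V)$ for $0\leq n<m$, and extend them to all $n\geq 0$ by requiring multiplication by $s_i$ to be an isometry. As the functions $s_i/s_j$ are power bounded, different choices give norms that are equivalent uniformly in $n$. Likewise, restriction maps and maps induced by morphisms of bundles are bounded uniformly in $n$. We refer to this as \emph{periodicity}. For $\Fcal=\Ocal_C$ we take the submultiplicative norms
\[\|a\|=\sup\nolimits_V|a^m/s_i^n|^{1/m},\qquad a\in L^n(V).\]

\subsection{Operators}
An element $x=(x_n)_{n\geq0}$ of a product of Banach spaces has \emph{order} $\geq M$ if $x_n=0$ for $n<M$. We write $x_{<M}$ for its truncation. We put $\|x\|_\rho=\sup_n\|x_n\|\rho^n$, and call $x$ \emph{convergent} if this is finite for some $\rho>0$.

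An \emph{operator} between two such products is a sum $T=\sum_{j\geq 0}T_j$, where $T_j$ is linear, raises the degree by $j$, and is bounded uniformly in the degree. The terminology above applies to the sequence $(T_j)$ with its operator norms. We have $\|TT'\|_\rho\leq\|T\|_\rho\|T'\|_\rho$.

Let $\hat A(V)=\prod_{n\geq 0}L^n(V)$. Its convergent elements are the germs of functions along $V$ on the total space of the normal bundle. Let $\Ecal$ be the bundle of degree zero derivations of $\bigoplus L^n$. There is an exact sequence
\begin{equation}\label{atiyah}
0\longrightarrow\Ocal_C\cdot\eu\longrightarrow\Ecal\longrightarrow T_C\longrightarrow 0,
\end{equation}
where the Euler field $\eu$ acts on $L^n$ by $n$. The continuous derivations of degree $n\geq 0$ are the sections $v$ of $\Ecal\otimes L^n$. The formula
\[v(as_i^l)=\big(v(a)+l\,a\,v(s_i)/s_i\big)s_i^l\]
and the inequality $|l|\leq 1$ show that $v$ is an operator in our sense. Conversely, $v$ is determined by its values on a coordinate and on a generator of $L$. So the operator norm is one of the norms on $(\Ecal\otimes L^n)(V)$ allowed above, and we always use it.

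Put $\gfrak(V)=\prod_{n\geq 1}(\Ecal\otimes L^n)(V)$. Call a filtered $K$-algebra automorphism of $\hat A(V)$ \emph{unipotent} if it induces the identity on the graded ring. Since homomorphisms of affinoid algebras are continuous, $\exp$ is a bijection from $\gfrak(V)$ onto the group of unipotent automorphisms. Moreover
\begin{equation}\label{exp}
\|\exp(v)-1\|_\rho\leq\|v\|_\rho\qquad\text{if}\quad\|v\|_\rho\leq|p|^2 .
\end{equation}

\begin{lem}\label{analytic}
A unipotent automorphism $g$ of $\hat A(V)$ comes from an automorphism of the germ of the normal bundle along $V$ if and only if it is a convergent operator.
\end{lem}
\begin{proof}
If $g$ is convergent, then $\|g-1\|_\rho<1$ for small $\rho\in|K^\times|$. So $g$ is an automorphism of the affinoid algebra $\{a\mid \|a_n\|\rho^n\to 0\}$ of the tube of radius $\rho$.

Conversely, an automorphism of the germ induces a bounded map between the algebras of two such tubes. Hence, for small $\rho$, we have $\|g(a)\|_\rho\leq\|a\|_\rho$ for all $a\in L^n(V)$ with $n<m$, and $\|g(s_i)/s_i\|_\rho\leq 1$. As $g(as_i^l)=g(a)s_i^l(g(s_i)/s_i)^l$, it follows that $\|g\|_\rho\leq 1$.
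\end{proof}

\subsection{Charts}
By Lemma \ref{cover} (i), we can identify the germ of $U$ along $C_i$ with that of the normal bundle, inducing the identity on the graded rings. We call such identifications a system of \emph{charts}. The transition maps are convergent unipotent automorphisms $g_{ij}$ of $\hat A(C_{ij})$ with $g_{ij}g_{jk}=g_{ik}$. For $0$-cochains $a$ with values in $\hat A$ and $w$ with values in $\gfrak$ we put
\[(\delta^\Ocal a)_{ij}=a_i-g_{ij}(a_j),\qquad(\delta w)_{ij}=w_i-g_{ij}w_jg_{ij}^{-1}.\]
These are convergent operators, and their part of degree zero is the usual \v Cech differential $\delta_0$. We norm $0$-cochains by the maximum of their norms on all $C_i$ and $C_{ij}$.

Let $\hat f$ be as in Theorem \ref{main}. We use it to identify $C'$ with $C$ and the conormal bundle of $C'$ with $L$, and we choose charts for $U'$ with transition maps $g'_{ij}$. Then $\hat f$ corresponds to unipotent automorphisms $F_i$ of $\hat A(C_i)$ with
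\begin{equation}\label{conj}
F_i\,g'_{ij}\,F_j^{-1}=g_{ij}.
\end{equation}
By Lemma \ref{analytic} and quasi-compactness, a convergent solution of \eqref{conj} glues to an isomorphism between neighborhoods of $C$ and $C'$.

\section{A convergence criterion}\label{criterion}
We now reduce \eqref{conj} to a linear problem. Given $R\geq 1$ and a sequence $x=(x_n)$ of vectors or of nonnegative real numbers, write
\[\av{x}_n=\max_{l\leq n}R^{n-l}\|x_l\|.\]
Sequences are extended by zero to all $n\in\Z$.

\begin{defn}\label{moderate}
A system of charts is \emph{moderate} if there are integers $M_0,\kappa,\tau\geq 0$ and constants $c,R\geq 1$ with the following property. For every $0$-cochain $w$ in $\gfrak$ of order $\geq M_0$ there is a $0$-cochain $v$ in $\gfrak$ with $\delta v=\delta w$ and
\[\|v_n\|\leq c\,n^\tau\av{\delta w}_{n+\kappa}\qquad\text{for all}\ n\geq1.\]
It is \emph{strictly moderate} if one can always take $v=w$.
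\end{defn}

\begin{prop}\label{newton}
Assume that the charts of $U$ are moderate, and let $(F_i)$ be a solution of \eqref{conj}.\\
\noindent {\rm (i)} There are convergent solutions that agree with $(F_i)$ to any given order.\\
\noindent {\rm (ii)} If the charts are strictly moderate, then the $F_i$ are convergent.
\end{prop}
\begin{proof}
(i) Consider quadruples $(h,w,M,\rho)$. Here $h=(h_{ij})$ is a cocycle of convergent unipotent automorphisms, $M>\max(M_0,2\kappa)$ is an integer, $w$ is a $0$-cochain in $\gfrak$ of order $\geq M$, and $0<\rho\leq R^{-1}$. We require that
\[\exp(w_i)\,h_{ij}\exp(-w_j)=g_{ij},\qquad\|g_{ij}^{\pm1}\|_\rho\leq 1,\qquad\|e_{ij}\|_\rho\leq|p|^2,\]
where $e_{ij}=h_{ij}g_{ij}^{-1}-1$.

We obtain a first quadruple for any large $M$ as follows. Put $H_i=\exp((\log F_i)_{<M})$, which is convergent. Take $h_{ij}=H_ig'_{ij}H_j^{-1}$ and $w_i=\log(F_iH_i^{-1})$, and then take $\rho$ sufficiently small.

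Given a quadruple, we construct a new one. We have
\[1+e_{ij}=\exp(-w_i)\exp(g_{ij}w_jg_{ij}^{-1}).\]
So $e$ has order $\geq M$ and agrees with $-\delta w$ in degrees $<2M$. Choose $v$ as in Definition \ref{moderate}. By the estimate there, $v$ has order $\geq M-\kappa$. So does $z=w-v$, and $\delta z=0$. Put
\begin{align*}
M'&=2M-2\kappa, & h'_{ij}&=\exp(u_i)\,h_{ij}\exp(-u_j),\\
u&=v_{<M'}, & \exp(w'_i)&=\exp(-z_i)\exp(w_i)\exp(-u_i).
\end{align*}
Since $\delta z=0$, we have $\exp(w'_i)h'_{ij}\exp(-w'_j)=g_{ij}$. In degrees $<M'$ the cochain $w'$ agrees with $w-z-u=v-u$, so it has order $\geq M'$.

Define $\rho'\leq\rho$ by
\begin{equation}\label{radius}
(\rho')^{M-\kappa}=\frac{\rho^M}{c\,(2M)^\tau}.
\end{equation}
If $n<M'$, then $n+\kappa<2M$. Using $R\rho'\leq 1$ we obtain
\[\|u\|_{\rho'}\leq c(2M)^\tau(\rho')^{-\kappa}\|e\|_{\rho'}\leq c(2M)^\tau(\rho')^{-\kappa}(\rho'/\rho)^M\|e\|_\rho\leq|p|^2 .\]
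Now $h'_{ij}g_{ij}^{-1}=\exp(u_i)(1+e_{ij})g_{ij}\exp(-u_j)g_{ij}^{-1}$. So \eqref{exp} shows that $(h',w',M',\rho')$ is again a quadruple.

We iterate this construction. The integers $M-2\kappa$ double at each step, and \eqref{radius} reads
\[\log\frac1{\rho'}=\Big(1+\frac{\kappa}{M-\kappa}\Big)\log\frac1\rho+\frac{\log(c(2M)^\tau)}{M-\kappa}.\]
Both fractions with denominator $M-\kappa$ are summable along the iteration. Hence the radii stay above some $\rho_\infty>0$.

Let $u^{(0)},u^{(1)},\dots$ be the successive cochains $u$. The products $\exp(u_i^{(\nu)})\cdots\exp(u_i^{(0)})$ stabilize in each degree, and their limit $G_i$ satisfies $\|G_i\|_{\rho_\infty}\leq 1$. The orders of the errors $e$ tend to infinity, so $(G_iH_i)$ is a convergent solution of \eqref{conj}. It agrees with $(F_i)$ in degrees $<M-\kappa$, where $M$ is the initial value.

(ii) Let $(F'_i)$ be a convergent solution that agrees with $(F_i)$ in degrees $<M_0$. Then $z_i=\log(F'_iF_i^{-1})$ has order $\geq M_0$ and $\delta z=0$. The estimate with $v=w=z$ gives $z=0$.
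\end{proof}

The next lemma allows us to divide by integers at each step of a linear recursion.

\begin{lem}\label{recursion}
Let $P(n)=(n+d_1)\cdots(n+d_\tau)$ with $d_i\in\Z$, let $n_0$ be a positive integer larger than all $d_i$ and $-d_i$, and let $c,R\geq1$. Let $Y_n\geq 0$ be real numbers that vanish for $n<n_0$, and let $\beta$ be a sequence with
\begin{equation}\label{rec}
|P(n)|\,Y_n\leq c\max\big(\av{\beta}_{n+\kappa},\av{Y}_{n-1}\big)\qquad\text{for}\ n\geq n_0.
\end{equation}
Then $\av{Y}_n\leq 2^\tau cR\,n^\tau\av{\beta}'_{n+\kappa}$ for $n\geq 1$, where $\av{\beta}'$ is formed with $R'=cRp^\tau$ in place of $R$.
\end{lem}
\begin{proof}
We have $\av{Y}_n=\max(Y_n,R\av{Y}_{n-1})$. By induction,
\[\av{Y}_n\leq\max_{n_0\leq\nu\leq n}\ (cR)^{n-\nu+1}\av{\beta}_{\nu+\kappa}\prod_{l=\nu}^n|P(l)|^{-1}.\]
For $1\leq a\leq b$, the interval $[a,b]$ contains at most $1+(b-a)/p^r$ multiples of $p^r$, and none if $p^r>b$. Thus $|a(a+1)\cdots b|^{-1}\leq b\,p^{b-a}$. The product above is therefore at most $(2n\,p^{n-\nu})^\tau$. We conclude by the inequality $(R')^{n-\nu}\av{\beta}_{\nu+\kappa}\leq\av{\beta}'_{n+\kappa}$.
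\end{proof}

\noindent{\bf Convention:} From now on $X\lesssim Y$ means $X\leq cY$, with $c$ independent of the degree $n$ and of the cochains involved. Only finitely many convergent operators $T$ occur in each proof, and we take $R$ so large that $\|T_j\|\lesssim R^j$ for all of them. If $T$ has order $\geq k$, then
\[\|(Tx)_n\|\lesssim\av{x}_{n-k}.\]

\section{Powers of the conormal bundle}\label{powers}
The goal of this section is the following result.

\begin{prop}\label{nontorsion}
Assume that $L$ is not torsion. Then every system of charts is moderate. It is strictly moderate if $C^2\geq 0$.
\end{prop}

We first estimate $\delta_0$. For a fixed vector bundle on $C$, its image has finite codimension in the space of cocycles, and is therefore closed. By the open mapping theorem, every $0$-cochain $a$ lies within a constant times $\|\delta_0a\|$ of a global section. We have to control this constant for the powers of $L$.

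\begin{lem}\label{uniform}
Assume that $\deg L\neq 0$ or that $L$ is torsion, and let $\Fcal$ be a vector bundle on $C$. For every $0$-cochain $a$ in $\Fcal\otimes L^n$ there is a global section $\bar a$ with $\|a-\bar a\|\lesssim\|\delta_0a\|$.
\end{lem}
\begin{proof}
If $L$ is torsion, multiplication by $s$ reduces us to finitely many $n$.

Let $\deg L\neq0$, and let $D_0,D_1\subset C$ be the preimages under $\phi$ of the two standard discs. We first prove the claim for the covering $(D_0,D_1)$. Write $n=ml+j$ with $0\leq j<m$, and split $\phi_\ast(\Fcal\otimes L^j)=\bigoplus\Ocal(d_\nu)$. Up to a uniform equivalence of norms, the \v Cech complex of $\Fcal\otimes L^n$ is that of $\bigoplus\Ocal(d_\nu\pm l)$ on $\Pbb^1$. For any line bundle $\Ocal(d)$, comparing Laurent coefficients proves the claim with constant $1$.

Now let $a$ be a cochain for the covering $(C_i)$. We apply Tate's theorem and the open mapping theorem to the covering $(C_i\cap D_\nu)_i$ of $D_\nu$. This gives a section $b_\nu$ on $D_\nu$ with $\|a_i-b_\nu\|\lesssim\|\delta_0a\|$ on $C_i\cap D_\nu$. The constant is independent of $n$, by periodicity with respect to the standard generator of $L^m$ on $D_\nu$. It follows that $\|b_0-b_1\|\lesssim\|\delta_0a\|$ on $D_0\cap D_1$, and we apply the first part to $(b_0,b_1)$.
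\end{proof}

\begin{lem}\label{diophantine}
Assume that $L$ has degree zero and infinite order. For $n\geq 1$ and every $0$-cochain $a$ in $\Ecal\otimes L^n$ we have $|n|^2\,\|a\|\lesssim\|\delta_0a\|$.
\end{lem}
\begin{proof}
It suffices to show that $|n|\,\|a\|\lesssim\|\delta_0a\|$ for cochains in $\Fcal\otimes L^n$, where $\Fcal$ is $\Ocal_C$ or $T_C$. Indeed, by \eqref{atiyah} we can first apply this to the image of $a$ in $T_C\otimes L^n$. We then subtract from $a$ a lift of that image of comparable norm, and apply the estimate to the difference. Note that $C$ has positive genus, so that $\Fcal$ is either trivial or of negative degree.

For $x\in\Z_p$ let $\Lambda^x$ be the line bundle of degree zero with cocycle $\exp(x\lambda)$, so that $\Lambda^1=L^m$. Fix $0\leq r<m$ and consider $n=ml+r$. Division by $s_i^l$ identifies $\delta_0$ with the map
\[(d_la)_{ij}=a_i-\exp(l\lambda_{ij})a_j\]
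on the fixed Banach space of $0$-cochains in $\Fcal\otimes L^r$. This formula makes sense for $l\in\Z_p$. It gives the \v Cech differential of $\Fcal\otimes L^r\otimes\Lambda^l$, and it is continuous in $l$ for the operator norm. As $\Z_p$ is compact, it suffices to prove the estimate for integers $l$ close to a given $l_0\in\Z_p$.

If $\Fcal\otimes L^r\otimes\Lambda^{l_0}$ has no nonzero section, then $d_{l_0}$ is bounded below, and the same bound holds for nearby $l$. This argument also shows that $\{x\in\Z_p\mid\Lambda^x\cong\Ocal_C\}$ is a closed subgroup. Since $L$ has infinite order, this subgroup contains no power of $p$. So it is zero.

In the remaining case, $\Fcal$ and $L^r\otimes\Lambda^{l_0}$ are trivial. Taking $m$-th powers gives $r+ml_0=0$, and hence
\[x:=l-l_0=n/m.\]
A trivialization turns $d_l$ into the map $a\mapsto(a_i-\exp(x\lambda_{ij})a_j)$ on cochains in $\Ocal_C$. Write $a=\gamma+a'$ with $\gamma\in K$ and $\|a'\|\lesssim\|\delta_0a'\|$. Then
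\[d_la=\delta_0a'-x\gamma\lambda+\epsilon,\qquad\|\epsilon\|\lesssim|x|\max(\|a'\|,|x\gamma|).\]
The cocycle $\lambda$ is not a coboundary, for otherwise $\Lambda^x$ would be trivial for all small $x$. The coboundaries form a closed subspace, so
\[\max(\|a'\|,|x\gamma|)\lesssim\|\delta_0a'-x\gamma\lambda\|.\]
For small $|x|$ the term $\epsilon$ is negligible, and we get $|x|\,\|a\|\lesssim\|d_la\|$. As $|n|\leq|x|$, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nontorsion}]
Let $w$ have order $\geq M_0$, with $M_0$ large, and put $\beta=\delta w$.

Assume that $C^2\geq 0$. The operator $\delta-\delta_0$ has order $\geq 1$, so
\[\|\delta_0w_n\|\lesssim\max(\|\beta_n\|,\av{w}_{n-1}).\]
If $C^2>0$, then $H^0(C,\Ecal\otimes L^n)=0$ for $n\geq M_0$. Lemma \ref{uniform} then gives \eqref{rec} with $Y_n=\|w_n\|$ and $P=1$. If $C^2=0$, Lemma \ref{diophantine} gives it with $P(n)=n^2$. In both cases we conclude by Lemma \ref{recursion}.

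Assume that $C^2<0$. Then $H^1(C,\Ecal\otimes L^n)=0$ for $n\geq M_0$. Put $v_n=0$ for $n<M_0$. Suppose that $v_{<n}$ has been chosen so that $\delta(w-v_{<n})$ has order $\geq n$. Its component of degree $n$ is a \v Cech cocycle. By Lemma \ref{uniform} this component equals $\delta_0v_n$ for some $v_n$ with
\[\|v_n\|\lesssim\max(\|\beta_n\|,\av{v}_{n-1}).\]
The resulting cochain $v$ satisfies $\delta v=\beta$, and Lemma \ref{recursion} applies with $P=1$.
\end{proof}

\section{Torsion normal bundles}\label{torsion}
Throughout this section $L$ has finite order $m$, and $s$ generates $L^m$. Thus $H^0(C,L^n)$ is spanned by $s^{n/m}$ if $m$ divides $n$, and is zero otherwise. In positive genus $\delta_0$ now has both a kernel and a cokernel in infinitely many degrees, and the higher terms of $\delta$ matter.

\begin{prop}\label{torsioncase}
One of the following holds.\\
\noindent {\rm (i)} The divisor $mC$ is the divisor of a function near $C$, and $U$ has a moderate system of charts.\\
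\noindent {\rm (ii)} The surface $U$ has a strictly moderate system of charts.
\end{prop}

We distinguish the two cases following Ueda \cite{Ueda}. Suppose that for some $k\geq 1$ we have
\begin{equation}\label{ueda}
g_{ij}(s)=s\,(1+\alpha_{ij}+\text{terms of order}\geq k+1),\qquad\alpha_{ij}\in L^k(C_{ij}).
\end{equation}
This always holds for $k=1$, and $\alpha$ is a \v Cech cocycle. If $\alpha=\delta_0b$, then composing the charts with $\exp(-b_i\eu/m)$ replaces $k$ by $k+1$. If this process stops, we obtain charts for which $\alpha$ is not a coboundary, and we say that the pair has \emph{finite type}. Otherwise there is a formal function on $\hat U$ with leading term $s$, and we say that it has \emph{infinite type}.

\subsection{Pairs of infinite type}
\begin{proof}[Proof of Proposition \ref{torsioncase} for infinite type]
Fix a system of charts. There is a $0$-cochain $\sigma$ in $\hat A$ with leading term $s$ and $\delta^\Ocal\sigma=0$. By Lemma \ref{uniform}, we can subtract successively multiples of its powers $\sigma^2,\sigma^3,\dots$ and arrange that $\|\sigma_n\|\lesssim\|\delta_0\sigma_n\|$ for all $n>m$. Then $\|\sigma_n\|\lesssim\av{\sigma}_{n-1}$ for $n>m$, so $\sigma$ is convergent. It is a function with divisor $mC$ near $C$.

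Multiplication by $(\sigma_i/s)^{n/m}$ on $L^n$ defines a convergent unipotent automorphism that sends $s$ to $\sigma_i$. We compose the charts with the inverses of these automorphisms. Then $g_{ij}(s)=s$, and $\delta$ commutes with multiplication by $s$. We show that these charts are moderate.

Let $B^0$ and $B^1$ be the Banach spaces of $0$-cochains and $1$-cochains in $\bigoplus_{n=1}^m\Ecal\otimes L^n$. Then
\[\delta:B^0[[s]]\longrightarrow B^1[[s]]\]
is a convergent power series of bounded linear maps. Its constant term is triangular, with diagonal entries $\delta_0$. Write $B^0=Z\oplus B'$, where $Z$ is the finite dimensional space of global sections and $B'$ is a graded closed complement. The constant term of $\delta$ is bounded below on $B'$, so it has a bounded left inverse there. By the geometric series, the restriction of $\delta$ to $B'[[s]]$ has a left inverse $S:B^1[[s]]\to B'[[s]]$ which is a convergent power series. Put $Q=1-\delta S$. Then $Q\delta$ vanishes on $B'[[s]]$.

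Let $z_1,\dots,z_d$ be a basis of $Z$ and put $x_\nu=Q\delta z_\nu$. Every continuous linear form $\ell$ on $B^1$ gives a row $(\ell(x_1),\dots,\ell(x_d))$ of convergent power series. Choose $\ell_1,\dots,\ell_r$ whose rows form a basis of the $K((s))$-span of all these rows. A $K((s))$-linear combination of the $x_\nu$ that is killed by $\ell_1,\dots,\ell_r$ is killed by every $\ell$, and so it is zero. The matrix $(\ell_\mu(x_\nu))$ has rank $r$. Hence it has a right inverse $\Gamma$ whose entries are convergent Laurent series, say with poles of order at most $e$.

Let $w$ be divisible by $s^e$ and put $\beta=\delta w$. Let $z\in Z[[s]]$ be the vector with coordinates $\Gamma\cdot(\ell_\mu(Q\beta))_\mu$. Both $Q\beta$ and $Q\delta z$ lie in the span of the $x_\nu$, and they have the same images under all $\ell_\mu$. So they are equal. Therefore
\[v=z+S(\beta-\delta z)\]
satisfies $\delta v=\beta$. Finally, $v$ is obtained from $\beta$ by applying a fixed convergent power series of bounded maps and dividing by $s^e$. Thus $\|v_n\|\lesssim\av{\beta}_{n+m(e+1)}$, and (i) holds.
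\end{proof}

\subsection{Pairs of finite type}
Assume now that \eqref{ueda} holds and that $\alpha$ is not a coboundary. Then $C$ has positive genus. For a $0$-cochain $a$ in $\hat A$ we use Lemma \ref{uniform} to write $a_n=\bar a_n+a'_n$, with $\bar a_n\in H^0(C,L^n)$ and $\|a'_n\|\lesssim\|\delta_0a'_n\|$. We put
\[[a]_n=\max(\|\bar a_n\|,\|a'_{n+k}\|),\]
so that $\av{a}_n\leq\av{[a]}_n$. The shift by $k$ reflects the fact that $\bar a_n$ is first detected in degree $n+k$.

\begin{lem}\label{scalar}
Let $d\in\Z$, and let $D$ be a convergent operator from $0$-cochains to $1$-cochains in $\hat A$. Assume that $D$ differs from
\[a\longmapsto\big((\delta^\Ocal a)_{ij}+\tfrac dm\,\alpha_{ij}a_j\big)_{ij}\]
by an operator of order $\geq k+1$. Then
\[|n-d|\,[a]_n\lesssim\max\big(\|(Da)_{n+k}\|,\av{[a]}_{n-1}\big).\]
\end{lem}
\begin{proof}
If $\bar a_l\neq0$, then it is a scalar multiple of $s^{l/m}$. By \eqref{ueda}, the cochain $D\bar a_l$ has order $\geq l+k$, and its component of degree $l+k$ is $-\frac{l-d}{m}\bar a_l\alpha$. Hence
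\[(Da)_{n+k}=\delta_0a'_{n+k}-\tfrac{n-d}{m}\,\bar a_n\alpha+\epsilon,\]
where $\epsilon$ only involves the $\bar a_l$ with $l<n$ and the $a'_l$ with $l<n+k$. So $\|\epsilon\|\lesssim\av{[a]}_{n-1}$. It remains to see that
\[\max\big(\|a'_{n+k}\|,\,|n-d|\,\|\bar a_n\|\big)\lesssim\big\|\delta_0a'_{n+k}-\tfrac{n-d}{m}\,\bar a_n\alpha\big\|.\]
This is clear if $\bar a_n=0$. Otherwise we divide by $s^{n/m}$, and use that $\alpha$ lies outside the closed subspace of coboundaries in $L^k$.
\end{proof}

The derivations that kill $s$ split \eqref{atiyah}, and the $\eu$-component of a derivation $v$ is $v(s)/(ms)$. Write $w_i=a_i\eu+\xi_i$ with $\xi_i(s)=0$. Put $u=g_{ij}^{-1}(s)/s=1-\alpha_{ij}+\cdots$. Applying $g_{ij}$ to $w_j(su)=su\,(ma_j+w_j(\log u))$ gives
\[\frac{(\delta w)_{ij}(s)}{ms}=a_i-g_{ij}\Big(a_j+\frac1m\,w_j(\log u)\Big).\]
The series $\log u$ has order $\geq k$, and $\eu(\log u)=-k\alpha_{ij}+\cdots$. We conclude that
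\begin{equation}\label{normal}
\frac{(\delta w)(s)}{ms}=Da+E\xi,
\end{equation}
where $D$ is as in Lemma \ref{scalar} with $d=k$, and $E$ is a convergent operator of order $\geq k$.

\begin{proof}[Proof of Proposition \ref{torsioncase} for finite type and genus $\geq 2$]
Let $w$ have large order, and put $\beta=\delta w$ and $Y_n=\max(\|\xi_n\|,[a]_n)$. Then $\av{w}_n\lesssim\av{Y}_n$. The bundle $T_C\otimes L^n$ has no nonzero section. So Lemma \ref{uniform}, applied to the $T_C$-component of $\delta w=\beta$, gives
\[\|\xi_n\|\lesssim\max(\|\beta_n\|,\av{Y}_{n-1}).\]
By \eqref{normal} and Lemma \ref{scalar},
\[|n-k|\,[a]_n\lesssim\max(\|\beta_{n+k}\|,\av{\xi}_n,\av{Y}_{n-1}).\]
Together these give \eqref{rec} with $P(n)=n-k$ and $\kappa=k$. By Lemma \ref{recursion} the charts are strictly moderate.
\end{proof}

In genus one the bundles $T_C\otimes L^n$ can have sections. The next lemma provides a frame in which Lemma \ref{scalar} applies to them as well. It is a purely formal statement, and its proof is the classical normalization of \cite{Arnold}, \cite{LTT}.

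\begin{lem}\label{field}
Assume that $C$ has genus one. There is a formal vector field on $\hat U$ which is tangent to $C$, is nowhere zero on $C$, and kills $H^0(C,\Ocal_U/I^j)$ for every $j$.
\end{lem}
\begin{proof}
An ample line bundle on $C$ lifts to every thickening $(C,\Ocal_U/I^j)$, so these thickenings are projective. The statement only concerns their functions and derivations. By GAGA and an isomorphism of fields $\C_p\cong\C$, it suffices to prove it for a complex analytic formal neighborhood.

A character of $\Z^2$ of finite order kills a primitive vector. So we can write $C=\C^\times/q^\Z$, with $q$ of modulus less than one, in such a way that $L$ is defined by a constant multiplier $\zeta$ which is a root of unity. As $\C^\times$ is Stein, the pullback of the formal neighborhood has structure sheaf $\Ocal_{\C^\times}[[t]]$. The deck transformation is $\gamma=\gamma_0\exp(x)$, where $\gamma_0(z)=qz$, $\gamma_0(t)=\zeta t$ and
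\[x=\sum_{n\geq 1}t^n\big(A_n(z)\,z\partial_z+B_n(z)\,t\partial_t\big).\]
Conjugation by $\gamma_0$ multiplies $z^dt^n\,z\partial_z$ and $z^dt^n\,t\partial_t$ by $q^d\zeta^n$. For $d\neq 0$ the numbers $(q^d\zeta^n)^{\pm1}-1$ are bounded away from zero. Conjugating $\gamma$ by exponentials of vector fields of degree $n=1,2,\dots$, we can therefore remove the nonconstant Laurent terms of all $A_n$ and $B_n$. Then $z\partial_z$ commutes with $\gamma$, and so it descends.

Let $f$ be a $\gamma$-invariant function modulo $t^j$. Then $z\partial_zf$ is invariant too. If it were nonzero, its leading term $c(z)t^n$ would satisfy $\zeta^nc(qz)=c(z)$, which forces $c$ to be constant. This is impossible, because $c$ has no constant Laurent term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsioncase} for finite type and genus one]
We write the field of Lemma \ref{field} in the $i$-th chart, and let $\partial_i$ be the sum of its terms of degree $\leq 2k$. Then $\partial_i$ is convergent and $\partial_i-g_{ij}\partial_jg_{ij}^{-1}$ has order $\geq 2k+1$. By \eqref{ueda}, $s$ defines a global section of $\Ocal_U/I^{m+k}$. So $\partial_i(s)/s$ has order $\geq k$.

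The degree zero parts of $\eu$ and $\partial_i$ form a basis of $\Ecal$ on $C_i$. Hence we may write
\[w_i=a_i\eu+b_i\partial_i,\qquad\beta_{ij}=(\delta w)_{ij}=\beta'_{ij}\eu+\beta''_{ij}\partial_i,\]
and the passage to these coordinates and its inverse are convergent operators. We have
\[\delta(b\partial)_{ij}=(\delta^\Ocal b)_{ij}\,\partial_i+g_{ij}(b_j)\,(\partial_i-g_{ij}\partial_jg_{ij}^{-1}).\]
Write $\delta(a\eu)_{ij}=(D'a)_{ij}\eu+(E'a)_{ij}\partial_i$. The operator $E'$ has order $\geq 1$, since $\eu-g_{ij}\eu g_{ij}^{-1}$ does. Evaluating on $s$ and comparing with \eqref{normal} gives
\[Da=D'a+(E'a)\,\partial_i(s)/(ms).\]
So $D'-D$ has order $\geq k+1$. Altogether we find
\[\beta'=D'a+E''b,\qquad\beta''=D''b+E'a.\]
Here $D'$ and $D''$ are as in Lemma \ref{scalar}, with $d=k$ and $d=0$ respectively, and $E''$ has order $\geq 2k+1$.

We apply Lemma \ref{scalar} to $a$ with index $n+k$ and to $b$ with index $n$:
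\begin{align*}
|n|\,[a]_{n+k}&\lesssim\max\big(\av{\beta}_{n+2k},\ \av{b}_{n-1},\ \av{[a]}_{n+k-1}\big),\\
|n|\,[b]_n&\lesssim\max\big(\av{\beta}_{n+k},\ \av{a}_{n+k-1},\ \av{[b]}_{n-1}\big).
\end{align*}
If $w$ has large order, it follows that $Y_n=\max([a]_{n+k},[b]_n)$ satisfies \eqref{rec} with $P(n)=n$ and $\kappa=2k$. Since $\|w_n\|\lesssim\av{Y}_n$, Lemma \ref{recursion} shows that the charts are strictly moderate.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems \ref{main} and \ref{converges}]
By Propositions \ref{nontorsion} and \ref{torsioncase}, every pair has a moderate system of charts. Under the assumptions of Theorem \ref{converges} it has a strictly moderate one. Both theorems now follow from Proposition \ref{newton}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
For $n\geq 1$ the bundles $L^n$ and $T_C\otimes L^n$ are nontrivial of degree zero on a curve of genus one. So $H^1(C,\Ecal\otimes L^n)=0$. If all $g_{ij}-1$ have order $\geq n$, then their components of degree $n$ form a cocycle in $\Ecal\otimes L^n$. It is a coboundary, and a change of charts of order $n$ removes it. In the limit we obtain a formal isomorphism with the normal bundle, to which Theorem \ref{main} applies.
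\end{proof}

\section{A remark on higher codimension}\label{threefold}
For a normal bundle of rank two, the small divisors can involve $p$-adic Liouville numbers. We obtain a counterexample by applying Arnold's suspension construction to a germ of the kind considered in \cite{HY}.

Choose integers $1\leq e_1<e_2<\cdots$ such that the partial sums $n_\nu=p^{e_1}+\dots+p^{e_\nu}$ satisfy $e_{\nu+1}\geq n_\nu^2$. Their limit $x\in\Z_p$ is irrational, as its digits are not eventually periodic. Put $\lambda=1+p^2$, $\mu=\lambda^x$ and $h(t)=\sum_\nu t^{n_\nu}$. Let $U$ be the quotient of the product of $\Gbb_m^{\rm an}$ with the open unit bidisc by the automorphism
\[\gamma(z,t,y)=(pz,\ \lambda t,\ \mu y+h(t)).\]
Define $U'$ in the same way with $h=0$. Both threefolds contain the Tate curve $C=\Gbb_m^{\rm an}/p^\Z$.

\begin{prop}
The identity of $C$ extends to an isomorphism $\hat U\to\hat U'$, but not to an isomorphism between neighborhoods of $C$.
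\end{prop}
\begin{proof}
The formal series
\[Y=y+\sum_\nu\frac{t^{n_\nu}}{\mu-\lambda^{n_\nu}}\]
satisfies $Y\circ\gamma=\mu Y$. So $(z,t,Y)$ is a formal isomorphism. The series diverges, because $|\mu-\lambda^{n_\nu}|\leq p^{-n_\nu^2}$.

Suppose that there is an analytic isomorphism, and lift it to neighborhoods of $\Gbb_m^{\rm an}$ in the covering spaces. The last coordinate pulls back to a function $y'$ with $y'\circ\gamma=\mu y'$ and with nonzero linear part $c_1(z)t+c_2(z)y$. The functional equation forces $c_1=0$ and $c_2\in K^\times$.

The constant Laurent coefficient of $y'$ in $z$ is then a convergent series $Y_0(t,y)$ with linear part $c_2y$, and $Y_0\circ\gamma=\mu Y_0$. We expand it in the monomials $t^aY^b$, which are eigenvectors with eigenvalues $\lambda^{a+bx}$. As $x$ is irrational, only $(a,b)=(0,1)$ can occur. Hence $Y_0=c_2Y$, which contradicts the divergence of $Y$.
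\end{proof}

\end{document}
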